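\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{obs}{Observation}
\newtheorem{conj}{Conjecture}
\newtheorem{ques}{Question}
\newtheorem{fact}{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\lp}{\chi^\star_{\ell}}
\newcommand{\cp}{\chi^\star_{c}}

\title{A packing version of Kahn's theorem on list edge-colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that every edge of a graph with maximum degree $\Delta$ is given a list of $n$ colors. Kahn proved that $n=(1+o(1))\Delta$ guarantees a proper edge-coloring from the lists. We prove that $n=\Delta+O(\Delta^{499/500})$ guarantees $n$ proper edge-colorings which together use every color of every list exactly once. This settles the conjecture of Cambie, Cames van Batenburg, Davies and Kang on the list packing number of line graphs, for which earlier results give $(2+o(1))\Delta$. The theorem extends to correspondence colorings, and to hypergraphs with bounded edge size and small codegree. We also show that such a hypergraph has chromatic index exactly $\Delta$ if no edge contains two vertices of degree close to $\Delta$.
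\end{abstract}

\section{Introduction}

A bound on the number of colors needed for a graph often survives when the colors have to be taken from prescribed lists. Consider edge-colorings of a simple graph with maximum degree $\Delta$. Galvin \cite{Galvin} proved that lists of size $\Delta$ suffice if the graph is bipartite, and Kahn \cite{Kahn} proved that lists of size $(1+o(1))\Delta$ always suffice. Kahn's theorem holds for hypergraphs with bounded edge size and small codegree as well, and so it extends the theorem of Pippenger and Spencer \cite{PS}.

Here we ask for colorings that use up the lists completely. The \emph{list packing number} $\lp(\Gamma)$ of a graph $\Gamma$ is the least $n$ with the following property: whenever each vertex has a list of $n$ colors, there are $n$ proper colorings from the lists, no two of which agree at any vertex. Its systematic study was begun by Cambie, Cames van Batenburg, Davies and Kang \cite{CCDK1,CCDK2}. Among the problems at the end of \cite{CCDK1}, they conjectured that a line graph with clique number $\omega$ has list packing number $(1+o(1))\omega$, and they singled out the line graphs of complete bipartite graphs because of the connection with Latin squares. Writing $L(F)$ for the line graph of $F$, we can state the problem as follows.

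\begin{ques}\label{q:main}
Is $\lp(L(F))\le(1+o(1))\Delta$ for all simple graphs $F$ of maximum degree $\Delta$, as $\Delta\to\infty$?
\end{ques}

It is convenient to work with transversals. In this note a \emph{multipartite graph} is a finite graph whose vertex set is divided into independent sets $V_a$ of a common size $n$, called \emph{parts}. An \emph{independent transversal} is an independent set with one vertex in each part, and a \emph{factor} is a partition of the vertex set into $n$ independent transversals. An \emph{$n$-fold cover} of $\Gamma$ is a multipartite graph with a part $V_a$ of size $n$ for each vertex $a$ of $\Gamma$, in which the edges between $V_a$ and $V_b$ form a matching, and this matching is empty unless $ab\in E(\Gamma)$. The \emph{correspondence packing number} $\cp(\Gamma)$ is the least $n$ such that every $n$-fold cover has a factor. A list assignment defines a cover by joining equal colors at adjacent vertices, so $\lp(\Gamma)\le\cp(\Gamma)$.

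The inequality $\lp(\Gamma)\le 1+\Delta(\Gamma)+\chi_\ell(\Gamma)$ of \cite{CCDK1}, together with Kahn's theorem, gives $(3+o(1))\Delta$ in Question \ref{q:main}. Loh and Sudakov \cite{LS} conjectured that a multipartite graph has a factor if its maximum degree is at most $(1-\eps)n$ and every vertex has $o(n)$ neighbors in each part. Chakraborti and Tran \cite{CT} proved an approximate version, and Zhang \cite{Zhang} has recently proved the conjecture in a stronger, Ore-type form. Since degrees in $L(F)$ can all equal $2\Delta-2$, this gives $(2+o(1))\Delta$, which is the best earlier bound that we know of. We show that the answer to Question \ref{q:main} is yes.

Our hypergraphs are finite, and their edges are nonempty and may be repeated. The \emph{codegree} is the largest number of edges containing two given vertices. Throughout the paper,
\[ \alpha=\frac{1}{250k}. \]

\begin{theorem}\label{thm:packing}
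For every $k$ there is a constant $C$ such that the following holds for all $\Delta,g\ge1$. If $F$ is a hypergraph with edges of size at most $k$, maximum degree $\Delta$ and codegree at most $g$, then
\[ \lp(L(F))\le\cp(L(F))\le \Delta+Cg^{\alpha}\Delta^{1-\alpha}. \]
In particular, $\cp(L(F))\le\Delta+O(\Delta^{499/500})$ for simple graphs $F$.
\end{theorem}

For a single correspondence coloring of a line graph, the bound $(1+o(1))\Delta$ is due to Molloy and Postle \cite{MP}. Our method also gives a condition under which the error term in the Pippenger--Spencer theorem disappears.

\begin{theorem}\label{thm:classone}
For every $k$ there is a constant $C$ such that the following holds. Let $F$ be as in Theorem \ref{thm:packing}, and suppose that no edge contains two vertices of degree greater than $\Delta-Cg^{\alpha}\Delta^{1-\alpha}$. Then the chromatic index of $F$ equals $\Delta$.
\end{theorem}

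Both theorems come from one statement about multipartite graphs. Suppose that the neighborhood of every vertex $x$ is divided into $k$ \emph{classes} $N_1(x),\dots,N_k(x)$, some of which may be empty. Let $\Sep(x,z)$ be the set of common neighbors $y$ of $x$ and $z$ such that $x$ and $z$ lie in different classes of $N(y)$. We call a multipartite graph with parts of size $n$, together with such classes, a \emph{$(k,n,D,g)$-system} if
\begin{itemize}
\item[(G1)] $|N_j(x)|\le D$ for every vertex $x$ and every $j\in[k]$;
\item[(G2)] $|N(x)\cap V_a|\le g$ for every vertex $x$ and every part $V_a$;
\item[(G3)] $|\Sep(x,z)|\le g$ for all vertices $x$ and $z$.
\end{itemize}
In a cover of a line graph, the classes will correspond to the endpoints of an edge.

\begin{theorem}\label{thm:system}
For every $k$ there is a constant $C_0$ such that every $(k,n,D,g)$-system with $g\ge1$ and $0\le D\le n-C_0g^{\alpha}n^{1-\alpha}$ has a factor.
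\end{theorem}

For $k=1$ this is a quantitative form of the Loh--Sudakov conjecture, for which the credit belongs to \cite{Zhang}. The new content is the case $k\ge2$, where the degrees may be almost $kn$.

Our starting point is Scheme 2 of Balogh, Kemkes, Lee and Young \cite{BKLY}. To build a clique factor in an edge-weighted graph, they split the vertex set at random so that every vertex keeps its share of degree in each piece. They then attach the last piece to the existing cliques by a perfect matching in an auxiliary bipartite graph. We do this with many layers, and with $n$ partial transversals in place of the cliques. Their auxiliary graph has minimum degree at least half the size of a side. Ours become much sparser, so instead we keep them evenly dense on all large pairs of sets.

Several other ideas are borrowed. Successive perfect matchings are also used in \cite{CCDK1}, and random ones are used by H\"aggkvist and Johansson \cite{HJ} and by Yuster \cite{Yuster}. Following each endpoint of an edge separately, with coin flips that equalize probabilities, is standard in proofs of Kahn's theorem and its extensions (see \cite{MP}). The reduction by repeated halving follows \cite{LS}.

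\section{Lower bound}

The edges at a vertex of maximum degree form a clique in $L(F)$. Hence $\lp(L(F))\ge\Delta$, and Theorem \ref{thm:packing} is asymptotically best possible whenever $g=o(\Delta)$. Galvin's exact result does not carry over to packings, since an even cycle has list packing number $3$ \cite{CCDK2}. In Theorem \ref{thm:classone} we cannot allow two vertices of large degree in an edge, as complete graphs of odd order show. Known examples also show that each hypothesis of Theorem \ref{thm:system} is needed.

\begin{proposition}
For all $k$ and $n$ there is a $(k,n,n,1)$-system with no independent transversal. Moreover, Theorem \ref{thm:system} becomes false if \textup{(G2)} is omitted, or if $k\ge2$ and \textup{(G3)} is omitted.
\end{proposition}
\begin{proof}
Take $n$ disjoint copies of $K_{n+1}$, and form $n+1$ parts, each containing one vertex of every copy. Every transversal has two vertices in the same copy, so it is not independent. If we put each neighborhood into a single class, then all sets $\Sep(x,z)$ are empty and we obtain a $(k,n,n,1)$-system. If we cut each neighborhood into two nearly equal classes, then (G1) and (G2) hold with $D=\lceil n/2\rceil$ and $g=1$.

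Finally, Szab\'o and Tardos \cite{ST} constructed multipartite graphs with maximum degree $D$, parts of size $2D-1$ and no independent transversal. With a single class at each vertex, these satisfy (G1) and (G3).
\end{proof}

\section{Upper bound}

We first record what the matching argument gives with no further work (see \cite{CCDK1,Yuster}).

\begin{obs}\label{obs:hall}
If $n\ge2\Delta(\Gamma)$, then every $n$-fold cover of $\Gamma$ has a factor.
\end{obs}
\begin{proof}
Add the parts one at a time. Given a factor of the earlier parts, join a vertex of the new part to one of the $n$ transversals if it has no neighbor in that transversal. This bipartite graph has minimum degree at least $n-\Delta(\Gamma)\ge n/2$. By Hall's theorem it has a perfect matching, and the matching extends the factor.
\end{proof}

The next lemma replaces the minimum degree condition in this argument. It provides many disjoint perfect matchings, so that we can choose one at random.

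\begin{lemma}\label{lem:regular}
Let $H$ be a bipartite graph with both sides of size $m$ and minimum degree at least $pm$. Suppose that $e(S,I)\ge p|S||I|$ whenever $S$ and $I$ lie on opposite sides and $|S|,|I|\ge m_0$. Then $H$ has $d$ edge-disjoint perfect matchings for every positive integer $d\le pm-m_0$.
\end{lemma}
\begin{proof}
By K\"onig's edge-coloring theorem it is enough to find a $d$-regular spanning subgraph. By the max-flow min-cut theorem, one exists if
\[ e(S,I)\ge d(|S|+|I|-m) \]
for all $S$ and $I$ on opposite sides. We may assume that $|S|\le|I|$ and $|S|+|I|>m$. If $|S|\ge m_0$, then $e(S,I)\ge d|S||I|/m\ge d(|S|+|I|-m)$. Otherwise $m-|I|<|S|<m_0$, so every vertex of $S$ has at least $pm-m_0\ge d$ neighbors in $I$. Then $e(S,I)\ge d|S|\ge d(|S|+|I|-m)$.
\end{proof}

From now on $k$ is fixed, $n$ is sufficiently large, and asymptotic notation refers to $n\to\infty$. We call an event \emph{unlikely} if its probability is at most $\exp(-n^{1/300})$.

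Two parts are \emph{adjacent} if an edge joins them. In a system with $D\le n$, each part is adjacent to at most $kn^2$ others. Suppose that we make independent random choices, each attached to a part. Suppose also that to each part we attach $n^{O(1)}$ unlikely events, each determined by the choices attached to parts at distance at most two from it. Then every event shares choices with only $n^{O(1)}$ others. By the Lov\'asz Local Lemma \cite{AS}, with positive probability none of the events occurs. All our uses of the Local Lemma have this form.

We need the following case of Freedman's inequality \cite{Freedman}.

\begin{lemma}\label{lem:freedman}
Let $X_1,X_2,\dots,X_N$ take values in $[0,\Lambda]$, where $X_\nu$ is determined by the first $\nu$ steps of a random process. Let $\mu_\nu$ be the conditional expectation of $X_\nu$ given the first $\nu-1$ steps. If $\sum_\nu\mu_\nu\le M$ always holds, then for $s>0$,
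\[ \Prob\Big(\Big|\sum_\nu(X_\nu-\mu_\nu)\Big|\ge s\Big)\le2\exp\left(-\frac{s^2}{2\Lambda(M+s)}\right). \]
In particular, if $\Lambda\le n^{3/4}$ and $M\le kn$, then a deviation of $n^{9/10}$ or more is unlikely.
\end{lemma}

Two further estimates will be used. Here $\|\cdot\|$ is the operator norm.

\begin{lemma}\label{lem:conc}
Let $g=n^{3/4}$ and $s=n^{9/10}$.
\begin{itemize}
\item[\textup{(a)}] Let $R_\nu$ be independent random sets with $|R_\nu|\le g$ and $\sum_\nu\E|R_\nu|\le n$. Then it is unlikely that $|\bigcup_\nu R_\nu|$ differs from its expectation by more than $s$.
\item[\textup{(b)}] Let $X_\nu$ be independent nonnegative random $n\times n$ matrices whose row and column sums are at most $g$, and let $X=\sum_\nu X_\nu$. If the row and column sums of $\E X$ are at most $n$, then it is unlikely that $\|X-\E X\|>s$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Reveal the sets in order. Given $R_1,\dots,R_{\nu-1}$, let $f_\nu(R)$ be the conditional expectation of $|R\setminus\bigcup_{\nu'\ne\nu}R_{\nu'}|$, where $R$ is a fixed set. The $\nu$-th difference of the Doob martingale of $|\bigcup_\nu R_\nu|$ is $f_\nu(R_\nu)$ minus its conditional expectation. Since $0\le f_\nu(R)\le|R|$, Lemma \ref{lem:freedman} applies with $\Lambda=g$ and $M=n$.

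(b) We use the matrix Bernstein inequality \cite[Theorem 1.6]{Tropp}. It states that if $Z_\nu$ are independent $n\times n$ matrices with mean zero and $\|Z_\nu\|\le\Lambda$, and if both $\sum_\nu\E Z_\nu Z_\nu^{\mathsf T}$ and $\sum_\nu\E Z_\nu^{\mathsf T}Z_\nu$ have norm at most $\sigma^2$, then
\[ \Prob\Big(\Big\|\sum_\nu Z_\nu\Big\|\ge s\Big)\le2n\exp\left(-\frac{s^2/2}{\sigma^2+\Lambda s/3}\right). \]
Let $Z_\nu=X_\nu-\E X_\nu$. The bound on row and column sums gives $\|X_\nu\|\le g$, so we may take $\Lambda=2g$. Each row sum of $X_\nu X_\nu^{\mathsf T}$ is at most $g$ times the corresponding row sum of $X_\nu$. Hence the symmetric nonnegative matrix $\sum_\nu\E X_\nu X_\nu^{\mathsf T}$ has row sums, and therefore norm, at most $gn$. It dominates $\sum_\nu\E Z_\nu Z_\nu^{\mathsf T}$ in the positive semidefinite order. The same holds for the transposes, so we may take $\sigma^2=gn$. The resulting bound is at most $2n\exp(-n^{1/20}/4)$.
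\end{proof}

\subsection{First step: random partitions}

\begin{lemma}\label{lem:split}
Consider a $(k,n,D,g)$-system with $D\le n$, and let $n=n_1+\dots+n_K$ with positive integers $n_h$. Each part $V_a$ can be divided into sets $V_{a,1},\dots,V_{a,K}$ with $|V_{a,h}|=n_h$ so that the following holds. If $Y$ is any of the sets $N_j(x)$, $N(x)\cap V_a$ or $\Sep(x,z)$, then for every $h$,
\[ \Big|Y\cap\bigcup_aV_{a,h}\Big|\le\frac{n_h}{n}|Y|+n^{2/3}. \]
\end{lemma}
\begin{proof}
Divide the parts independently and uniformly at random. The left hand side is a sum of independent hypergeometric variables. By Hoeffding's comparison theorem \cite{Hoeffding}, its moment generating function is at most that of a binomial variable with parameters $|Y|$ and $n_h/n$. Since $|Y|\le kn$, the inequality fails with probability at most $\exp(-2n^{1/3}/k)$. Each vertex $x$ gives rise to $O(n^2)$ nonempty sets $Y$, all contained in $N(x)$. Thus the Local Lemma applies.
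\end{proof}

This lemma reduces Theorem \ref{thm:system} to the following statement.

\begin{proposition}\label{prop:core}
For sufficiently large $n$, every $(k,n,(1-n^{-\alpha})n,n^{3/4})$-system has a factor.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:system} from Proposition \ref{prop:core}]
Let $N=n/g$. Then $N\le n$, and $D\ge0$ implies $N\ge C_0^{1/\alpha}$. So we may assume that $N$ is large.

Lemma \ref{lem:split} with $K=2$ divides a system with parts of size $n'$ into two induced systems with parts of sizes $\lfloor n'/2\rfloor$ and $\lceil n'/2\rceil$. Factors of these two systems together form a factor of the original one. In this operation, the ratios of $D$ and of $g$ to the part size increase by at most $3(n')^{-1/3}$.

Repeat the operation on every system whose parts have size greater than $N$. Each operation multiplies the part size by at most $2/3$. So along any sequence of operations, each ratio increases by at most
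\[ 3N^{-1/3}\sum_{i\ge0}(2/3)^{i/3}\le24N^{-1/3}. \]
In particular the ratio for $D$ stays below $1$, as Lemma \ref{lem:split} requires. We end with $(k,n',D',g')$-systems for which $N/3\le n'\le N$ and
\[ \frac{D'}{n'}\le1-C_0N^{-\alpha}+24N^{-1/3}\le1-(n')^{-\alpha},\qquad
g'\le25N^{-1/3}n'\le(n')^{3/4}, \]
provided that $C_0$ is large. Each of these has a factor by Proposition \ref{prop:core}.
\end{proof}

The rest of this subsection and the next two prove Proposition \ref{prop:core}. Fix a system as in its statement, and put
\begin{gather*}
\lambda=n^{1/250},\qquad \eps=n^{-\alpha}=\lambda^{-1/k},\qquad \rho=(\eps/4)^k=4^{-k}\lambda^{-1},\\
\beta=\lambda^{-4},\qquad \eta=\lambda^{-10},\qquad K=\lceil\lambda^5\rceil,\qquad T=\lceil\lambda^7\rceil,\\
m=\lfloor n/K\rfloor,\qquad m_0=m\lambda^{-3},\qquad D_0=(1-\eps/2)m/T.
\end{gather*}
As before, let $g=n^{3/4}$ and $s=n^{9/10}=n\lambda^{-25}$. Since $\eps\ge\lambda^{-1}$, we have
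\begin{equation}\label{eq:small}
T\eta+\lambda^{-3}=o(\eps\rho),\qquad \beta=o(\rho^3).
\end{equation}
The quantities $\eta m_0$, $\eta D_0$ and $\beta n/T$ have orders $n\lambda^{-18}$, $n\lambda^{-22}$ and $n\lambda^{-11}$, and $\eps m/T$ has order at least $n\lambda^{-13}$. Hence
\begin{equation}\label{eq:s}
s=o\big(\min\{\eta m_0,\ \eta D_0,\ \beta n/T,\ \eps m/T\}\big).
\end{equation}

We call the elements of $[n]$ \emph{labels}. A factor is the same as a labeling of the vertices that is bijective on each part and gives different labels to adjacent vertices. Divide $[n]$ into sets $J_1,\dots,J_K$ of size $m$ or $m+1$. Apply Lemma \ref{lem:split} with $n_h=|J_h|$, and call the resulting sets $V_{a,h}$ \emph{blocks}.

\begin{fact}\label{fact:layers}
The parts can be divided into $T$ \emph{layers} so that the following holds. If $U_{t,h}$ is the union of the blocks $V_{a,h}$ over the parts of layer $t$, then $|N_j(x)\cap U_{t,h}|\le D_0$ for all $x,j,t$ and $h$.
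\end{fact}
\begin{proof}
Assign the parts to layers independently and uniformly at random. By (G2), $|N_j(x)\cap U_{t,h}|$ is a sum of independent variables bounded by $g$. Its expectation is at most $((1-\eps)(m+1)+n^{2/3})/T$, which is less than $D_0-s$ by \eqref{eq:s}. Now apply Lemma \ref{lem:freedman} and the Local Lemma.
\end{proof}

In particular, every vertex has at most $kKD_0\le kn/T$ neighbors in each layer.

\subsection{Second step: one layer at a time}

We construct a labeling $\varphi$ which maps each block $V_{a,h}$ bijectively onto $J_h$. It may give equal labels to a few adjacent vertices, and we correct this in the third step. Order the parts so that the layers appear in order. A labeled vertex is \emph{bad} if it has a neighbor with the same label in an earlier part. A label is \emph{bad in $V_a$} if the vertex of $V_a$ that carries it is bad.

Once $t$ layers have been labeled, we will have a number $\xi_t(x,j,i)\in\{0,1\}$ for every vertex $x$ (labeled or not), every $j\in[k]$ and every label $i$. The value $1$ certifies that $i$ has not been used in $N_j(x)$. Define
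\[ H_t(x,i)=\prod_{j=1}^k\xi_t(x,j,i),\qquad
H_t^x(y,i)=\prod_{j:\,x\notin N_j(y)}\xi_t(y,j,i)\quad\text{for }y\in N(x). \]
Thus $H_t(y,i)\le H_t^x(y,i)$. We regard the restriction of $H_t$ to $V_a\times[n]$ both as a matrix and as a bipartite graph. For a matrix $X$, we write $X(S,I)$ for the sum of its entries in $S\times I$.

A \emph{test set} is a set $S\times I$, with $S$ contained in a part and $I\subseteq[n]$, that has one of the following forms:
\[ \{x\}\times J_h,\qquad V_{a,h}\times\{i\},\qquad\text{or}\qquad S\times I\ \text{ with }|S|,|I|\ge m_0. \]
For $0\le t\le T$ let
\[ r_t=1-\left(1-\frac{\eps}{4}\right)\frac tT,\qquad \rho_t=r_t^k-t\eta. \]
Note that $r_t\ge\eps/4$ and $r_T^k=\rho$. We maintain four properties.
\begin{itemize}
\item[(P1)] If $\xi_t(x,j,i)=1$, then no vertex of $N_j(x)$ in the first $t$ layers has label $i$.
\item[(P2)] $H_t(S,I)\ge\rho_t|S||I|$ for every test set $S\times I$.
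\item[(P3)] For all $x,j,h$, all $i\in J_h$ and all $t'\in[T]$,
\[ \sum_{y\in N_j(x)\cap U_{t',h}}H_t^x(y,i)\le(r_t^{k-1}+t\eta)D_0. \]
\item[(P4)] In each of the first $t$ layers:
\begin{itemize}
\item[(a)] every part has at most $\beta n$ bad vertices;
\item[(b)] for every vertex $x$ of the system, at most $\beta n/T$ neighbors of $x$ are bad;
\item[(c)] for every vertex $x$ of the system and every label $i$, at most $\beta n/T$ neighbors of $x$ lie in parts in which $i$ is bad.
\end{itemize}
\end{itemize}
Property (P3) is the reason that the degree may be almost $kn$. Although each vertex has only about an $r_t^k$ fraction of the labels available, a given label is available to at most about an $r_t^{k-1}$ fraction of a class. As a result $r_t$ decreases linearly, at a rate that does not depend on $k$.

For $t=0$ the properties hold with $\xi_0\equiv1$, by Fact \ref{fact:layers}. Suppose that they hold for some $t<T$, and regard everything constructed so far as fixed. Put
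\[ r=r_t,\qquad q=1-\frac{r_{t+1}}{r_t}=\frac{1-\eps/4}{Tr},\qquad d=\left\lceil\left(1-\frac{\eps}{8}\right)r^km\right\rceil. \]
Then $q\le4\lambda^{-6}$, so $kq\le1$ and $k^2q^2\le\eta/2$. Also $m/d=O(\lambda)$.

By \eqref{eq:small} we have $d\le\rho_tm-m_0$. So by (P2) and Lemma \ref{lem:regular}, for each block $V_{a,h}$ of layer $t+1$ the graph $H_t$ contains $d$ edge-disjoint perfect matchings between $V_{a,h}$ and $J_h$. Fix these matchings. Independently for each block, choose one of them uniformly at random and use it to define $\varphi$ on the block. Then
\begin{equation}\label{eq:marginal}
\Prob(\varphi(y)=i)\le\frac{H_t(y,i)}{d}\qquad\text{for }y\in U_{t+1,h},\ i\in J_h.
\end{equation}
Let $\mu(x,j,i)$ be the expected number of vertices of $N_j(x)$ in layer $t+1$ that receive the label $i$.

\begin{fact}\label{fact:rate}
For all $x,j$ and $i$ we have $\mu(x,j,i)\le q$.
\end{fact}
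\begin{proof}
By \eqref{eq:small}, $t\eta\le\eps r^{k-1}/8$. Hence \eqref{eq:marginal} and (P3) give
\[ \mu(x,j,i)\le\frac{(r^{k-1}+t\eta)D_0}{d}\le\frac{(1+\eps/8)(1-\eps/2)}{(1-\eps/8)\,Tr}\le\frac{1-\eps/4}{Tr}=q.\qedhere \]
\end{proof}

For each triple $(x,j,i)$, toss an independent coin which succeeds with probability $q-\mu(x,j,i)$, and attach this choice to the part of $x$. Let $W(x,j,i)$ be the number of vertices of $N_j(x)$ in layer $t+1$ that receive the label $i$, plus one if the coin succeeds. Thus $\E W(x,j,i)=q$. Define
\[ \xi_{t+1}(x,j,i)=\begin{cases}\xi_t(x,j,i)&\text{if }W(x,j,i)=0,\\0&\text{otherwise.}\end{cases} \]
Then (P1) holds for $t+1$. To study (P2), let
\[ X(x,i)=H_t(x,i)\sum_{j=1}^kW(x,j,i). \]
Entrywise we have $H_{t+1}\ge H_t-X$ and $\E X=kqH_t$.

\begin{fact}\label{fact:test}
For each part $V_a$, it is unlikely that some test set $S\times I\subseteq V_a\times[n]$ violates
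\begin{equation}\label{eq:X}
X(S,I)\le kqH_t(S,I)+\frac{\eta}{2}|S||I|.
\end{equation}
If \eqref{eq:X} holds for all test sets, then \textup{(P2)} holds for $t+1$.
\end{fact}
\begin{proof}
On $V_a\times[n]$, the matrix $X$ is a sum of independent matrices, one for each coin and one for each block of layer $t+1$. The matrix of a coin has at most one nonzero entry, which equals $1$. The matrix of a block $B$ has entry $H_t(x,i)$ at $(x,i)$ if $B$ gives the label $i$ to a neighbor of $x$, and entry $0$ otherwise. Its row $x$ has sum at most $|N(x)\cap B|\le g$. At most one vertex of $B$ receives the label $i$, so by (G2) its column $i$ also has sum at most $g$. The row and column sums of $\E X$ are at most $kqn\le n$.

There are $2nK$ test sets of the first two forms. By Lemma \ref{lem:freedman}, each of them satisfies $X(S,I)\le\E X(S,I)+s$ with probability $1-\exp(-\Omega(n^{1/20}))$. This implies \eqref{eq:X}, since $s\le\eta m/2$. For the test sets of the third form we use the proof of Lemma \ref{lem:conc}(b), which gives $\|X-\E X\|\le s$ with probability $1-\exp(-\Omega(n^{1/20}))$. In that case all of them satisfy
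\[ X(S,I)-\E X(S,I)\le s\sqrt{|S||I|}\le\frac{s}{m_0}|S||I|\le\frac{\eta}{2}|S||I|. \]
A union bound proves the first statement.

For the second statement, $(1-q)^k\le1-kq+k^2q^2$ gives
\[ (1-kq)\rho_t\ge r_{t+1}^k-k^2q^2-t\eta\ge\rho_{t+1}+\frac{\eta}{2}. \]
Therefore $H_{t+1}(S,I)\ge(1-kq)H_t(S,I)-\frac{\eta}{2}|S||I|\ge\rho_{t+1}|S||I|$.
\end{proof}

\begin{fact}\label{fact:classes}
Each of the inequalities in \textup{(P3)} is unlikely to fail for $t+1$.
\end{fact}
\begin{proof}
Fix $x,j,h,i$ and $t'$, and let $Y$ be the set of $y\in N_j(x)\cap U_{t',h}$ with $H_t^x(y,i)=1$. A vertex $y\in Y$ has $H_{t+1}^x(y,i)=1$ exactly when
\[ W_y=\sum_{j':\,x\notin N_{j'}(y)}W(y,j',i) \]
is zero. The classes of $N(y)$ are disjoint, and each block uses the label $i$ at most once. Hence $W_y$ is a sum of independent indicator variables, one for each block of layer $t+1$ and one for each of $k-1$ coins. Its expectation is $(k-1)q$, so $\Prob(W_y=0)\le e^{-(k-1)q}$.

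For each block or coin $\nu$, let $R_\nu$ be the set of $y\in Y$ such that $\nu$ contributes to $W_y$. These sets are independent, and $\sum_\nu\E|R_\nu|=(k-1)q|Y|\le n$. For a coin we have $|R_\nu|\le1$. If a block $\nu$ gives the label $i$ to the vertex $z$, then $R_\nu\subseteq\Sep(x,z)$, so $|R_\nu|\le g$ by (G3). By Lemma \ref{lem:conc}(a), it is unlikely that more than $e^{-(k-1)q}|Y|+s$ vertices of $Y$ have $W_y=0$.

Finally, $e^{-(k-1)q}\le(1-q)^{k-1}+kq^2$. So (P3) for $t$ and \eqref{eq:s} give
\[ e^{-(k-1)q}|Y|+s\le(r_{t+1}^{k-1}+kq^2+t\eta)D_0+s\le(r_{t+1}^{k-1}+(t+1)\eta)D_0.\qedhere \]
\end{proof}

It remains to control the bad vertices of layer $t+1$. We reveal the matchings block by block, following the order of the parts. Every vertex $y$ of this layer satisfies $H_t(y,\varphi(y))=1$. So by (P1), only neighbors in the same layer can make it bad.

\begin{fact}\label{fact:bad}
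Each of the inequalities in \textup{(P4)(a)} and \textup{(P4)(b)} is unlikely to fail in layer $t+1$.
\end{fact}
\begin{proof}
A vertex $y\in U_{t+1,h}$ has at most $kD_0$ neighbors in $U_{t+1,h}$, and each of them has one label. Hence, given all choices before its block, $y$ is bad with probability at most $kD_0/d=O(\lambda^{-6})=o(\beta)$.

For (a), let $X_h$ be the number of bad vertices in $V_{a,h}$. We apply Lemma \ref{lem:freedman} with $\Lambda=2n/K$, and with both $M$ and the deviation equal to $\beta n/2$. The probability of more than $\beta n$ bad vertices is at most $2\exp(-\beta K/16)\le2\exp(-\lambda/16)$.

For (b), count the bad neighbors of $x$ block by block. Each block contributes at most $g$, and the conditional expectations sum to $o(\beta)\cdot kn/T$. Since $s=o(\beta n/T)$, the claim follows from Lemma \ref{lem:freedman}.
\end{proof}

For a part $V_b$ of layer $t+1$ and a label $i$, let $Z_b(i)$ be the indicator that $i$ is bad in $V_b$. Let $\pi_b(i)$ be its conditional expectation given the matchings in the earlier parts. Note that $\pi_b(i)$ depends only on the choices in parts adjacent to $V_b$.

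\begin{fact}\label{fact:badlabel}
For each vertex $x$ and label $i$, it is unlikely that the inequality
\begin{equation}\label{eq:mart}
\sum_{b}|N(x)\cap V_b|\,\big(Z_b(i)-\pi_b(i)\big)\le s
\end{equation}
fails, where the sum is over the parts of layer $t+1$. If \eqref{eq:X} and \eqref{eq:mart} hold throughout, then \textup{(P4)(c)} holds in layer $t+1$.
\end{fact}
\begin{proof}
The first statement is Lemma \ref{lem:freedman} with $\Lambda=g$ and $M=kn$.

For the second, let $i\in J_h$. The label $i$ can be bad in $V_b$ only if it is given to a vertex $y\in V_{b,h}$ with $H_t(y,i)=1$ that has a neighbor labeled $i$ in an earlier part of the layer. Every such vertex has $X(y,i)\ge1$. So by \eqref{eq:marginal} and \eqref{eq:X},
\[ \pi_b(i)\le\frac{X(V_{b,h},\{i\})}{d}\le\frac{(kq+\eta/2)(m+1)}{d}=O(\lambda^{-5})=o(\beta). \]
Now \eqref{eq:mart} gives $\sum_b|N(x)\cap V_b|Z_b(i)\le o(\beta)\cdot kn/T+s\le\beta n/T$.
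\end{proof}

Each unlikely event in Facts \ref{fact:test}--\ref{fact:badlabel} concerns a part $V_a$ or a vertex $x\in V_a$, and we attach it to $V_a$. It is determined by the choices in parts at distance at most two from $V_a$, and each part receives $n^{O(1)}$ events. By the Local Lemma there is an outcome in which none of them occurs. Labeling a new layer does not change which earlier vertices are bad, so this outcome satisfies (P1)--(P4) for $t+1$. By induction we obtain a labeling $\varphi$ of all vertices such that (P1)--(P4) hold for $t=T$.

\subsection{Third step: exchanges}

Write $H=H_T$, and note that $\rho_T\ge3\rho/4$ by \eqref{eq:small}. An \emph{exchange} for a bad vertex $x\in V_a$ is a triple $(x,y,z)$, where $y$ and $z$ are distinct vertices of $V_a$ that are not bad and
\[ H(x,\varphi(y))=H(y,\varphi(z))=H(z,\varphi(x))=1. \]
To perform it, we give $x$, $y$ and $z$ the labels $\varphi(y)$, $\varphi(z)$ and $\varphi(x)$, respectively. Two exchanges for different bad vertices \emph{clash} if they share a vertex, or if they give the same new label to two adjacent vertices.

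\begin{fact}\label{fact:many}
Every bad vertex has at least $\rho^3n^2/8$ exchanges.
\end{fact}
\begin{proof}
Let $x\in V_a$ be bad. Among the vertices of $V_a$ that are not bad, let $S$ be the set of $y$ with $H(x,\varphi(y))=1$, and let $S'$ be the set of $z$ with $H(z,\varphi(x))=1$. Summing (P2) over the test sets in a row or in a column, and using (P4)(a), we get
\[ |S|,|S'|\ge(\rho_T-\beta)n\ge\rho n/2\ge m_0. \]
So $S\times\varphi(S')$ is a test set, and at least $3\rho^3n^2/16$ pairs $(y,z)\in S\times S'$ satisfy $H(y,\varphi(z))=1$. At most $n$ of these pairs have $y=z$.
\end{proof}

\begin{fact}\label{fact:clash}
Every exchange clashes with at most $(3k+10)\beta n^2$ others.
\end{fact}
\begin{proof}
By (P4)(a), a vertex that is not bad lies in at most $2\beta n^2$ exchanges. Hence at most $4\beta n^2$ exchanges for other bad vertices share a vertex with the given one.

Now suppose that the given exchange assigns the new label $i$ to a vertex $v$. Let $w$ be a neighbor of $v$, and let $u$ be the vertex with $\varphi(u)=i$ in the part of $w$. An exchange that gives $w$ the label $i$ has the form $(w,u,\ast)$, $(u,\ast,w)$ or $(\ast,w,u)$. There are at most $n$ of the first form, and none unless $w$ is bad. There are at most $n$ of the second form, and none unless $u$ is bad. There are at most $\beta n$ of the third form.

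Summing (P4)(b) and (P4)(c) over the layers, we see that $w$ is bad for at most $\beta n$ choices of $w$, and that $u$ is bad for at most $\beta n$ choices of $w$. Since $|N(v)|\le kn$, at most $(k+2)\beta n^2$ exchanges give the label $i$ to a neighbor of $v$. There are three choices for $v$, and the bound follows.
\end{proof}

Haxell's theorem \cite{Haxell} states that if the vertices of a graph of maximum degree at most $\Delta'\ge1$ are divided into sets of size at least $2\Delta'$, then some independent set contains one vertex from each set. We apply it to the graph of clashes, with the exchanges grouped by their bad vertex. By Facts \ref{fact:many} and \ref{fact:clash} and \eqref{eq:small}, we can choose one exchange for each bad vertex so that no two clash. Perform all of them. They are vertex-disjoint, so the new labeling is still bijective on each part.

Let $v$ and $w$ be adjacent. If neither was relabeled, then neither is bad, so their labels differ. If only $v$ was relabeled, then its new label $i$ satisfies $H(v,i)=1$, so $\varphi(w)\ne i$ by (P1). If both were relabeled, then their new labels differ because the chosen exchanges do not clash. Thus the new labeling defines a factor. This proves Proposition \ref{prop:core}, and with it Theorem \ref{thm:system}. \qed

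\subsection{Applications: hypergraphs}

Let $F$ be as in Theorem \ref{thm:packing}. For every two intersecting edges $e$ and $f$, fix a common vertex $v(e,f)=v(f,e)$. For given edges $e$ and $e'$, at most $k^2g$ edges contain both a vertex of $e$ and a different vertex of $e'$. Therefore
\begin{equation}\label{eq:codeg}
\big|\{f\notin\{e,e'\}:\ f\text{ meets }e\text{ and }e',\ v(f,e)\ne v(f,e')\}\big|\le k^2g.
\end{equation}
Note also that $k^{2\alpha}\le2$. We may assume that $C_0\ge1$, and we prove both theorems with $C=8kC_0$.

\begin{proof}[Proof of Theorem \ref{thm:packing}]
Let $\delta=(g/\Delta)^\alpha$. If $4C_0\delta>1$, then Observation \ref{obs:hall} gives $\cp(L(F))\le2k\Delta\le C\delta\Delta$, and we are done. Otherwise let $n=\lceil(1+4C_0\delta)\Delta\rceil$, which is at most $\Delta+C\delta\Delta$ because $\delta\Delta\ge1$. Consider an $n$-fold cover of $L(F)$.

For $x\in V_e$, place a neighbor $y\in V_f$ in the class indexed by $v(e,f)$. There are at most $k$ classes. Since $x$ has at most one neighbor in each part, every class has size at most $\Delta$, and (G2) holds. For the same reason, \eqref{eq:codeg} gives $|\Sep(x,z)|\le k^2g$. Thus the cover is a $(k,n,\Delta,k^2g)$-system. Moreover,
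\[ 1-\frac{\Delta}{n}\ge\frac{4C_0\delta}{1+4C_0\delta}\ge2C_0\delta\ge C_0\left(\frac{k^2g}{n}\right)^{\alpha}. \]
By Theorem \ref{thm:system}, the cover has a factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classone}]
Let $D=\Delta-Cg^\alpha\Delta^{1-\alpha}$, and call a vertex \emph{heavy} if its degree exceeds $D$. If $D<0$, then every edge is a singleton and the claim is trivial. So assume that $D\ge0$.

We form a multipartite graph on the edges of $F$. For each heavy vertex, put the edges containing it into one part. Put every remaining edge into a part of its own, and add isolated vertices to bring every part to size $\Delta$. Join two edges of $F$ if they intersect and lie in different parts. Such edges $e$ and $f$ have no heavy vertex in common, so the classes defined by $v(e,f)$ have size at most $D$. If $e$ does not contain the heavy vertex $a$, then it meets at most $kg$ edges containing $a$. Together with \eqref{eq:codeg}, this shows that we have a $(k,\Delta,D,k^2g)$-system.

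By Theorem \ref{thm:system} this system has a factor. The edges of $F$ in an independent transversal form a matching, so the chromatic index is at most $\Delta$. It is clearly at least $\Delta$.
\end{proof}

H\"aggkvist and Johansson \cite{HJ} proved that for fixed $\eps>0$ and large $n$, every Latin rectangle with $n$ columns and at most $(1-\eps)n$ rows has an orthogonal mate. Theorem \ref{thm:classone} gives a polynomial error term, and it applies to several rectangles at once.

\begin{corollary}
For every $t\ge1$ there is a constant $C$ such that the following holds whenever $m\le n-Cn^{1-1/(250(t+2))}$. For any $t$ mutually orthogonal $m\times n$ Latin rectangles, there is a Latin rectangle orthogonal to all of them.
\end{corollary}
\begin{proof}
For each cell, take an edge consisting of its row, its column and its $t$ symbols, where the symbol sets of different rectangles are regarded as disjoint. This hypergraph has codegree $1$. Rows have degree $n$, and all other vertices have degree $m$. By Theorem \ref{thm:classone} it has a proper edge-coloring with $n$ colors, and such a coloring is the required rectangle.
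\end{proof}

\subsection{Open Question}

We have made no attempt to optimize the exponent $\alpha$, and we know of no simple graph for which the error term in Theorem \ref{thm:packing} needs to be large. This leads us to the following conjecture.

\begin{conj}
There is a constant $C$ such that $\lp(L(F))\le\Delta(F)+C$ for every simple graph $F$.
\end{conj}

Theorem \ref{thm:packing} is asymptotically sharp for multigraphs whose edge multiplicities are $o(\Delta)$, but not for all multigraphs. Kahn \cite{KahnMulti} proved that the list chromatic index of any multigraph is asymptotic to its fractional chromatic index. It would be interesting to know whether the same holds for the list packing number of its line graph. Our proof does not reach this case, because Fact \ref{fact:classes} depends on condition (G3).

\begin{thebibliography}{99}

\bibitem{AS}
{\sc N.~Alon and J.~H. Spencer}, {\em The Probabilistic Method}, 4th ed., Wiley, 2016.

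\bibitem{BKLY}
{\sc J.~Balogh, G.~Kemkes, C.~Lee, and S.~J. Young}, {\em Towards a weighted version of the Hajnal--Szemer\'edi theorem}, Combin. Probab. Comput., 22 (2013), pp.~346--350. Scheme 2 is in Section 3.2 of the long version (arXiv, June 2012).

\bibitem{CCDK1}
{\sc S.~Cambie, W.~Cames van Batenburg, E.~Davies, and R.~J. Kang}, {\em Packing list-colourings}, Random Structures Algorithms, 64 (2024), pp.~62--93; arXiv:2110.05230.

\bibitem{CCDK2}
{\sc S.~Cambie, W.~Cames van Batenburg, E.~Davies, and R.~J. Kang}, {\em List packing number of bounded degree graphs}, arXiv:2303.01246.

\bibitem{CT}
{\sc D.~Chakraborti and T.~Tran}, {\em Approximate packing of independent transversals in locally sparse graphs}, arXiv:2402.02815.

\bibitem{Freedman}
{\sc D.~A. Freedman}, {\em On tail probabilities for martingales}, Ann. Probab., 3 (1975), pp.~100--118.

\bibitem{Galvin}
{\sc F.~Galvin}, {\em The list chromatic index of a bipartite multigraph}, J. Combin. Theory Ser. B, 63 (1995), pp.~153--158.

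\bibitem{HJ}
{\sc R.~H\"aggkvist and A.~Johansson}, {\em Orthogonal Latin rectangles}, Combin. Probab. Comput., 17 (2008), pp.~519--536.

\bibitem{Haxell}
{\sc P.~E. Haxell}, {\em A note on vertex list colouring}, Combin. Probab. Comput., 10 (2001), pp.~345--347.

\bibitem{Hoeffding}
{\sc W.~Hoeffding}, {\em Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc., 58 (1963), pp.~13--30.

\bibitem{Kahn}
{\sc J.~Kahn}, {\em Asymptotically good list-colorings}, J. Combin. Theory Ser. A, 73 (1996), pp.~1--59.

\bibitem{KahnMulti}
{\sc J.~Kahn}, {\em Asymptotics of the list-chromatic index for multigraphs}, Random Structures Algorithms, 17 (2000), pp.~117--156.

\bibitem{LS}
{\sc P.-S. Loh and B.~Sudakov}, {\em Independent transversals in locally sparse graphs}, J. Combin. Theory Ser. B, 97 (2007), pp.~904--918.

\bibitem{MP}
{\sc M.~Molloy and L.~Postle}, {\em Asymptotically good edge correspondence colourings}, J. Graph Theory, 100 (2022), pp.~559--577.

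\bibitem{PS}
{\sc N.~Pippenger and J.~Spencer}, {\em Asymptotic behavior of the chromatic index for hypergraphs}, J. Combin. Theory Ser. A, 51 (1989), pp.~24--42.

\bibitem{ST}
{\sc T.~Szab\'o and G.~Tardos}, {\em Extremal problems for transversals in graphs with bounded degree}, Combinatorica, 26 (2006), pp.~333--351.

\bibitem{Tropp}
{\sc J.~A. Tropp}, {\em User-friendly tail bounds for sums of random matrices}, Found. Comput. Math., 12 (2012), pp.~389--434.

\bibitem{Yuster}
{\sc R.~Yuster}, {\em On factors of independent transversals in $k$-partite graphs}, arXiv:2103.09139.

\bibitem{Zhang}
{\sc X.~Zhang}, {\em An Ore-type degree condition for packing independent transversals}, arXiv:2612.00775.

\end{thebibliography}

\end{document}
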